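# A short proof of the non-linear stability of slowly rotating Kerr–de Sitter black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Hintz and Vasy on the stability of the Kerr–de Sitter family for small angular momenta, including their gauge condition and the smooth dependence on the data. The solution is obtained by Picard iteration. Growing modes that violate the gauge condition are cancelled by a finite-dimensional source term, which the Bianchi identity then forces to vanish. The linear estimates, including the one at the trapped set, and mode stability are proved here from standard facts.

## 1. Introduction

Fix $\Lambda>0$. We study four-dimensional metrics of signature $(-,+,+,+)$ satisfying
$$\operatorname{Ric}(g)=\Lambda g. \tag{1.1}$$
The Kerr–de Sitter metrics $g_b$, with $b=(M,\mathbf a)\in\mathbb R\times\mathbb R^3$, are stationary solutions describing a black hole of mass $M$ and specific angular momentum $\mathbf a$. Fix $b_0=(M_0,0)$ with $M_0>0$ and $9\Lambda M_0^2<1$, and write $g_0=g_{b_0}$. We work on $\Omega=[0,\infty)_t\times X$, where $X$ is a closed spherical shell reaching slightly past both horizons. Initial data consist of a metric $\mathsf h$ and a second fundamental form $\mathsf k$ on $\{t=0\}$ satisfying the constraint equations. The data of $g_0$ are denoted $(\mathsf h_0,\mathsf k_0)$.

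**Theorem 1.1** (Hintz–Vasy [HV18]; informal version). *Smooth initial data close to $(\mathsf h_0,\mathsf k_0)$ give rise to a solution of (1.1) on $\Omega$ that converges exponentially to some $g_b$ with $b$ close to $b_0$.*

### 1.1. Main ideas of the proof

We use the wave map gauge, with gauge one-form
$$\Upsilon(g)_\mu=g_{\mu\kappa}g^{\nu\lambda}\big(\Gamma(g)^\kappa_{\nu\lambda}-\Gamma(g_0)^\kappa_{\nu\lambda}\big).$$
The linearized gauged equation at $g_0$ has a finite-dimensional space of non-decaying modes. Those satisfying the linearized gauge condition are absorbed by changing $b$ and the gauge, as in [HV18].

We cancel the remaining modes by adding an artificial source term, with finitely many free parameters, to the non-linear equation. Once this equation is solved, the Bianchi identity gives a wave equation for the gauge defect, driven by the artificial source. A non-zero source would excite a non-decaying mode of that equation. Since the defect decays, both vanish. Thus we need neither constraint damping nor any information about the modes of rotating black holes beyond their number.

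Trapping makes the decay estimate lose a derivative. We pair it with an estimate that loses nothing but allows slow exponential growth. In the sum of the two norms, Picard iteration converges. Both estimates follow from one lemma on defect measures.

Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le1$ and $\chi=1$ for $t\ge2$. Put
$$g_{b_0,b}=(1-\chi)g_0+\chi g_b,\qquad \|u\|_{s,\gamma}=\|e^{\gamma t}u\|_{H^s(\Omega)}.$$
Let $H^{\infty,\gamma}$ be the space on which these norms are finite for all $s$.

**Theorem 1.2** (Precise version). *There are $\alpha>0$ and a finite-dimensional space $\Theta$ of smooth one-forms supported in $1\le t\le2$ with the following property. Let $(\mathsf h,\mathsf k)$ be smooth initial data sufficiently close to $(\mathsf h_0,\mathsf k_0)$ in $H^{10}\times H^9$. Then there are $b$, $\theta\in\Theta$ and $u\in H^{\infty,\alpha}$ such that $g=g_{b_0,b}+u$ solves (1.1), attains the data, and satisfies*
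$$\Upsilon(g)-\Upsilon(g_{b_0,b})-\theta=0 .$$
*For all $s\ge7$,*
$$|b-b_0|+|\theta|+\|u\|_{s,\alpha}\le C_s\|(\mathsf h-\mathsf h_0,\mathsf k-\mathsf k_0)\|_{H^{s+3}\times H^{s+2}},$$
*and $(\mathsf h,\mathsf k)\mapsto(b,\theta,u)$ is the restriction of a smooth tame map of Fréchet spaces.*

This contains Theorems 1.4 and 11.2 of [HV18], which assume smallness in $H^{21}\times H^{20}$.

### 1.2. Previous and related work

The proof in [HV18] uses constraint damping, b-pseudodifferential operators with rough coefficients, and Nash–Moser iteration. We take the form of the gauge condition from that paper, but none of its results. Hintz, Petersen and Vasy [HPV25] extended its method to the subextremal range, conditionally on mode stability.

The closest earlier work is Fang's proof [Fa21, Fa22], which already avoids constraint damping and Nash–Moser iteration, and needs only $H^6$ smallness. He proves linear stability of rotating black holes by Morawetz estimates and a perturbative analysis of the linearized constraints. He then runs a bootstrap in which the gauge is chosen anew for each final time. The present proof needs none of these steps. The pairing of a decaying low norm with a slowly growing high norm is used by Fang; see also [HV16, DHRT22].

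Our treatment of trapping adapts Dyatlov's proof [Dy16] of the spectral gap of Wunsch and Zworski [WZ11]. A related commutation appears in [Ma25]. The nilpotent structure of parallel transport at the photon sphere, and its use through phase space inner products, are due to Hintz [Hi17]. The use of the red-shift comes from [DR09, Va13], and the Fredholm scheme from Vasy [Va13]. Mode stability goes back to Regge, Wheeler and Zerilli, and to Kodama and Ishibashi [KI03] for $\Lambda>0$. Our derivation is modelled on [COS13]. The argument of §6.3 is a Lyapunov–Schmidt reduction that we have not found in the literature on this problem.

### 1.3. Outline and notation

Section 2 fixes the geometry. Sections 3 and 4 contain the linear analysis, §5 proves mode stability, and §6 proves Theorem 1.2.

Tensors are identified with their components in coordinates $(t,x)\in\mathbb R^4$, and $D=-i\partial$. Sobolev orders are integers. Norms of differential operators are norms of their coefficients. We write $\Omega_T=[0,T]\times X$ and $u[0]=(u,\partial_tu)|_{t=0}$, and $\|u[0]\|_s$ is the norm in $H^s\times H^{s-1}$.

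We use the pseudodifferential calculus, Gårding's inequality, the analytic Fredholm theorem, and the following standard facts [Ta91, Ta11, Hö97].

- The Sobolev and interpolation inequalities hold on each unit slab $[n,n+1]\times X$. So do Moser's product, composition and commutator estimates.
- For $A\in\operatorname{Op}S^1_{1,0}(\mathbb R^4)$, Calderón's estimate $\|[A,p]\|_{L^2\to L^2}\le C\|p\|_{C^1}$ holds.
- Let $P$ be one of the wave operators of §2.2. Let $W$ be a second order operator with real scalar principal part, smooth and small in $C^1$. Then the Cauchy problem for $P+W$ on $\Omega_T$ is uniquely solvable, and
$$\|u\|_{H^s(\Omega_T)}\le C_{s,T}\big(\|(P+W)u\|_{H^{s-1}(\Omega_T)}+\|u[0]\|_s+\|W\|_{H^{s-1}(\Omega_T)}\|u\|_{C^2(\Omega_T)}\big). \tag{1.2}$$

## 2. The Kerr–de Sitter family and the gauge

### 2.1. The metrics

Let $r=|x|$, and let $r_-<r_+$ be the positive roots of $\mu=1-2M_0/r-\Lambda r^2/3$. For a fixed small $\epsilon_X>0$, put
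$$X_j=\{r_--j\epsilon_X/3\le r\le r_++j\epsilon_X/3\},\qquad X=X_3 .$$
For a covector $\zeta$ let $\tau=\zeta(\partial_t)$, $\xi=\zeta(\partial_r)$ and $\ell=\zeta(\mathbf a\times x)$, and let $\eta$ be its spherical part. Put $a=|\mathbf a|$, and use polar coordinates $(\vartheta,\phi)$ about $\mathbf a$. The dual metric $G_b$ is given by
$$\rho^2G_b=\frac{(\Delta\xi+\beta)^2-V^2}{\Delta}+\mathcal K,\qquad \mathcal K=\Delta_\vartheta\zeta_\vartheta^2+\frac{\Xi^2(a\tau\sin^2\vartheta+\zeta_\phi)^2}{\Delta_\vartheta\sin^2\vartheta},$$
where
$$\rho^2=r^2+a^2\cos^2\vartheta,\qquad \Xi=1+\tfrac\Lambda3a^2,\qquad \Delta_\vartheta=1+\tfrac\Lambda3a^2\cos^2\vartheta,$$
$$\Delta=(r^2+a^2)(1-\tfrac\Lambda3r^2)-2Mr,\qquad V=\Xi\big((r^2+a^2)\tau+\ell\big).$$

Boyer–Lindquist coordinates correspond to $\beta=0$. We take for $\beta$ any linear form in $(\tau,\ell)$, with coefficients smooth in $(M,a^2,r)$, that equals $\mp V$ at the root of $\Delta$ near $r_\pm$ and makes $dt$ timelike. This includes the choice in [HV18]. The family is smooth in $\mathbf a$ because $a\cos\vartheta$, $a\partial_\phi$ and $a\sin\vartheta\,\partial_\vartheta$ are linear in $\mathbf a$.

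For $b$ near $b_0$, $dr$ is timelike outside $X_{1/2}$, and future causal curves there move away from the horizons. Hence no boundary conditions are needed on $\partial X$.

### 2.2. The gauged operators

Define
$$\mathsf E(g)=2(\operatorname{Ric}(g)-\Lambda g),\quad (\mathsf K_g\omega)_{\mu\nu}=\nabla_\mu\omega_\nu+\nabla_\nu\omega_\mu,\quad \mathsf B_gh=\operatorname{div}_gh-\tfrac12d\operatorname{tr}_gh .$$
Recall that $\mathsf B_g\mathsf E(g)=0$, that $\mathsf B_g\mathsf K_g=\nabla^\mu\nabla_\mu+\operatorname{Ric}$, and that
$$\mathsf E(g)-\mathsf K_g\Upsilon(g)=-g^{\mu\nu}\partial_\mu\partial_\nu g+F(x,g,\partial g).$$
At $g_0$ we drop the subscripts and denote linearizations by primes. Then $\mathsf E'\mathsf K=0$, $\mathsf B\mathsf E'=0$ and $\Upsilon'=\mathsf B$.

Let $L_b$ be the linearization at $g_b$ of $g\mapsto \mathsf E(g)-\mathsf K_g(\Upsilon(g)-\Upsilon(g_b))$, and let $L_b^{\rm CP}=-\mathsf B_{g_b}\mathsf K_{g_b}$. With $L=L_{b_0}$,
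$$L=\mathsf E'-\mathsf K\mathsf B,\qquad \mathsf BL=L_{b_0}^{\rm CP}\mathsf B. \tag{2.1}$$
In §§3–4, $P_b$ denotes either $L_b$ or $L_b^{\rm CP}$. It is stationary, smooth in $b$, and has principal symbol $G_b$. Moreover, $P_{b_0}=-\nabla^\mu\nabla_\mu$ modulo terms of order zero.

## 3. High frequency analysis

### 3.1. The null-geodesic flow

Let $\Sigma_b=\{G_b=0,\ \zeta\neq0\}$ over $X$. It is compact modulo dilations and time translations. All symbols below are independent of $t$.

Let $\mathsf H$ be the Hamilton vector field of $G_b$. A dot denotes $(\mathsf Ht)^{-1}\mathsf H$ on $\Sigma_b$. The flow $\Phi_t$ of this vector field exists for all $t\le0$.

Write $P_b=D_\mu G_b^{\mu\nu}D_\nu+B^\mu D_\mu$ modulo order zero, and put $B=B^\mu\zeta_\mu$. For a Hermitian matrix symbol $q$ let
$$\dot q=(\mathsf Ht)^{-1}\big(\mathsf Hq+i(B^*q-qB)\big).$$
Thus $\dot q(e,e)$ is the derivative of $q(e,e)$ along solutions of $\mathsf He=-iBe$. At $b_0$ this equation is parallel transport, since $\det g_0=-1$ in our coordinates.

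In $\Sigma_{b_0}$, let $\mathcal H=\{r=r_\pm,\ \tau=0,\ \eta=0\}$ and $\Gamma=\{r=3M_0,\ \dot r=0\}$.

**Lemma 3.1.** *Let $f$ be continuous and homogeneous of degree $0$ on $\Sigma_{b_0}$. Suppose $f<c$ on $\mathcal H\cup\Gamma$ and $f<c'$ on $\mathcal H$. Then there is a smooth $\varphi$ of degree $0$ with $f+\dot\varphi<c$ on $\Sigma_{b_0}$ and $f+\dot\varphi<c'$ on $\Sigma_{b_0}\cap\{\tau=0\}$.*

*Proof.* In an affine parameter, null geodesics satisfy $r''=|\eta|^2(r-3M_0)/r^4$. So $(r-3M_0)^2$ is convex along them, hence constant on orbits that are recurrent in both directions. Such orbits lie in $\mathcal H\cup\Gamma$. By Poincaré recurrence, every invariant probability measure is supported there. If it is also supported in the invariant set $\{\tau=0\}$, it lives on $\mathcal H$.

We may assume $f$ is smooth. Limits of orbit averages are invariant measures, so for large $T$ the average $T^{-1}\int_0^Tf\circ\Phi_{-t}\,dt$ satisfies both inequalities. This average equals $f+\dot\varphi$ for $\varphi=-\int_0^T(1-t/T)f\circ\Phi_{-t}\,dt$. ∎

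**Lemma 3.2.** *There is $\nu_0>0$ such that every $\kappa>0$ admits a compact neighborhood $\mathcal U$ of $b_0$ with the following property. For $b\in\mathcal U$ and $s\ge3$, there is a positive definite symbol $q$ of degree $2s-1$ with*
$$\dot q\le\kappa q\ \text{ on }\Sigma_b,\qquad \dot q\le-\nu_0q\ \text{ on }\Sigma_b\cap\{\tau=0\}.$$

*Proof.* First let $b=b_0$ and $s=3$. Put $\nu_\pm=|\mu'(r_\pm)|/2$. On $\mathcal H$ we have $\dot\xi=-\nu_\pm\xi$. Parallel transport there is generated by the boost $\nabla\partial_t$, whose eigenvalues are $\nu_\pm,-\nu_\pm,0,0$. In the norm making an eigenbasis orthonormal, $|e|^2$ grows at rate at most $4\nu_\pm$ for tensors of rank at most two. So $q=|\xi|^5|e|^2$ satisfies $\dot q\le-\nu_\pm q$ on $\mathcal H$.

On $\Gamma$, the function $\tau$ is conserved and non-zero. Parallel transport preserves the flag $\mathbb R\zeta\subset\zeta^\perp\subset T^*$. It is isometric on the three graded pieces if we give them the norms defined by the unit vector $\zeta/\tau$, by $g_0$, and by $|G_{b_0}(e,\zeta)/\tau|$, respectively. In a smooth splitting its generator is therefore block triangular with skew diagonal blocks. Rescaling the pieces makes the off-diagonal blocks as small as we like. Taking tensor powers and multiplying by $|\tau|^5$ gives $\dot q<\kappa q/2$ on $\Gamma$.

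Extend $q$ as a positive symbol, and apply Lemma 3.1 to the largest eigenvalue of $\dot q$ relative to $q$. Replacing $q$ by $e^\varphi q$ gives $\dot q<\kappa q/2$ everywhere. It also gives $\dot q<-\nu_0q$ on $\{\tau=0\}$, where $\nu_0=\frac12\min\nu_\pm$. In the same way we find $w>0$ of degree $1$ with $\dot w<0$ on $\{\tau=0\}$. These strict inequalities persist on $\Sigma_b$ for $b$ near $b_0$.

For $s=3+m$, multiply $q$ by $C\tau^{2m}+w^{2m}$. The logarithmic derivative of this factor is negative in a fixed conic neighborhood of $\{\tau=0\}$ and $O(1/C)$ elsewhere. Take $C$ large. ∎

The next lemma provides a defining function $y$ for the geodesics that emanate from the trapped set.

**Lemma 3.3.** *After decreasing $\nu_0$, there is for $b$ near $b_0$ a real symbol $y$ of degree $1$, smooth in $b$, with the following properties.*

1. *On $\Sigma_b$ we have $\dot y=-\nu y$, where $\nu$ is smooth and supported over the interior of $X_1$. Moreover, $\dot\varphi-2\nu\le-\nu_0$ for some $\varphi$ of degree $0$.*
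2. *There is a real symbol $z$ of degree $0$ such that $\dot z=\lambda z$ on $\Sigma_b\cap\{y=0\}$, with $\lambda\ge\nu_0$. Near $\Sigma_b\cap\{y=z=0\}$ we have $H_yz=1$, where $H_y$ is the Hamilton vector field of $y$.*

*Proof.* Suppose $\ell/\tau$ is small. Between the horizons, $V^2/\Delta$ is then a perturbation of $r^2\tau^2/\mu$. It has a unique non-degenerate minimum $F(\tau,\ell)$, attained at a radius $r_*(\ell/\tau)$ near $3M_0$. Hence $V^2-F\Delta=S^2$, where $S$ is smooth and vanishes only at $r_*$, simply. Both $S$ and $\beta$ have opposite signs at the two horizons, so we can arrange $S=\beta$ at both. Then
$$y_0=\xi+(\beta-S)/\Delta$$
is smooth, and $\rho^2G_b=\Delta y_0^2+2Sy_0+\mathcal K-F$. The function $\mathcal K-F$ Poisson commutes with $r$ and $y_0$. So on $\Sigma_b$, with primes denoting $\partial_r$,
$$\rho^2\mathsf Hy_0=-(\Delta'y_0+2S')y_0,\qquad \rho^2\mathsf Hr=2(\Delta y_0+S). \tag{3.1}$$

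To define $y$, multiply the second term of $y_0$ by a cutoff in $\tau/|\zeta|$ that vanishes for $|\tau|\le\delta|\zeta|$ and equals $1$ for $|\tau|\ge2\delta|\zeta|$. On its support, $\ell/\tau$ is small for $b$ near $b_0$. The second term is $O(|\tau|)$, while $|\zeta|\lesssim|\xi|+|\tau|$ on $\Sigma_b$. Thus, for small $\delta$, $y$ has no zeros on $\Sigma_b\cap\{|\tau|\le3\delta|\zeta|\}$. By (3.1), $\nu=-\dot y/y$ is smooth on $\Sigma_b$.

Take $z=r-r_*$ near $\Sigma_b\cap\{y=0\}$. On that set, (3.1) gives $\dot z=\lambda z$ with $\lambda=2S/(z\rho^2\mathsf Ht)\ne0$. The set is $\{y_0=0,\ \mathcal K=F\}$, so $r$ can be varied freely within it. Since $\dot r>0$ at the outer boundary, $\lambda>0$ throughout. Clearly $H_yz=1$ there.

At $b_0$ we have $\nu=\lambda>0$ on $\Gamma$ and $\nu=\nu_\pm>0$ on $\mathcal H$. Outside $X_{1/2}$, $r$ is strictly monotone along the flow. We can therefore multiply $y$ by a positive function, equal to $1$ over $X_{1/2}$, so that $\nu$ becomes supported over the interior of $X_1$. Lemma 3.1 supplies $\varphi$ for $b_0$, and the same $\varphi$ works nearby. ∎

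### 3.2. Defect measures

In the rest of §3, $\|\cdot\|_s$ is the norm of $H^s(\mathbb R\times X_j)$, where $j=3$ unless stated otherwise. Let $\Psi^m$ be the class of stationary classical pseudodifferential operators of order $m$ whose kernels have compact spatial support in the interior of $X_j\times X_j$.

Put $P_{b,\gamma}=e^{\gamma t}P_be^{-\gamma t}$. Let $N_b\in\Psi^1$ be scalar, with symbol $\nu\,\mathsf Ht$ on $\Sigma_b$ and kernel supported over $X_1\times X_1$. Fix $\psi(r)\ge0$, equal to $1$ near $X_1$, supported in the interior of $X_2$, and monotone on each side. Then $\dot\psi\le0$. For real $p^{\mu\nu}$ write $p\partial^2=p^{\mu\nu}\partial_\mu\partial_\nu$.

**Lemma 3.4.** *Let $j\in\{2,3\}$ and $s\ge3$. Suppose $(b_n,\gamma_n)\to(b,\gamma)$ and $\|p_n\|_{C^1}\to0$, and put $P_n=P_{b_n,\gamma_n}-iN_{b_n}$. Let $v_n\in H^\infty(\mathbb R\times X_j)$ satisfy $\|v_n\|_s=1$, $\|v_n\|_{s-1}\to0$, and*
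$$\|\partial^IP_nv_n+p_n\partial^2\partial^Iv_n\|_0\to0\quad\text{for }|I|\le s-1. \tag{3.2}$$
*Along a subsequence, $\langle Av_n,v_n\rangle\to\mathfrak m(\sigma(A))$ for all $A\in\Psi^{2s}$, where $\mathfrak m$ is a positive matrix measure supported in $\Sigma_b$. The measure $\psi\mathfrak m$ is non-zero. For every $q\ge0$ of degree $2s-1$,*
$$\mathfrak m\big(\psi|\mathsf Ht|\,(\dot q+2(\gamma-\nu)q)\big)\ge0. \tag{3.3}$$
*The same holds with $N_{b_n}$ and $\nu$ omitted.*

*Proof.* The pairings are bounded, and they tend to zero for $A\in\Psi^{2s-1}$. A diagonal argument and Gårding's inequality produce $\mathfrak m$. By (3.2), $\|P_nv_n\|_{s-2}\to0$, which gives the support property.

If $\psi\mathfrak m=0$, then $v_n\to0$ in $H^s(\mathbb R\times X_1)$, and so $\|N_{b_n}v_n\|_{s-1}\to0$. Outside $X_{1/2}$, (3.2) is a system of wave equations for the $\partial^Iv_n$, with $r$ as a time function. Its energy estimate gives $\|v_n\|_s\to0$, a contradiction.

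Choose $A_1=A_1^*\in\Psi^1$ so that $A=\sum_{|I|=s-1}D^IA_1D^I$ has symbol $\operatorname{sgn}(\mathsf Ht)\psi q$ near $\Sigma_b$. Pair the expression in (3.2) with $A_1w$, where $w=\partial^Iv_n$, take imaginary parts, and sum over $|I|=s-1$.

After one integration by parts, the contribution of $p_n$ is a multiple of $\langle[A_1,p_n^{\mu\nu}]\partial_\nu w,\partial_\mu w\rangle$ plus $O(\|p_n\|_{C^1})$. It tends to zero by Calderón's estimate. Hence
$$\langle i(P_n^*A-AP_n)v_n,v_n\rangle\to0 .$$
The limiting symbol on $\Sigma_b$ is $|\mathsf Ht|\big(\psi\dot q+\dot\psi q+2(\gamma-\nu)\psi q\big)$. Since $\dot\psi\le0$, (3.3) follows. ∎

### 3.3. The estimates

Put $\alpha_0=\nu_0/7$. Let $0<\kappa\le\alpha_0$, and take $\mathcal U$ as in Lemma 3.2, small enough for Lemma 3.3.

**Proposition 3.5.** *Let $s\ge3$ and $v\in H^\infty(\mathbb R\times X)$. Uniformly for $b\in\mathcal U$, and locally uniformly for $\gamma\le\alpha_0$,*
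$$\|v\|_s\lesssim\|P_{b,\gamma}v\|_{s-1}+\|\partial_tv\|_{s-1}+\|v\|_{s-1}, \tag{3.4}$$
$$\|v\|_s\lesssim\|P_{b,\gamma}v\|_s+\|v\|_{s-1}. \tag{3.5}$$
*There is $\epsilon_s>0$ such that, for $\|p\|_{C^1}\le\epsilon_s$,*
$$\|v\|_s\lesssim\sum_{|I|\le s-1}\|\partial^IP_{b,-\kappa}v+p\partial^2\partial^Iv\|_0+\|v\|_{s-1}. \tag{3.6}$$

*Proof.* Failure of any of these estimates produces a sequence as in Lemma 3.4, without $N$. Take $q$ from Lemma 3.2 for the limiting $b$.

For (3.6), the inequality $\dot q-2\kappa q<0$ contradicts (3.3). For (3.4), the measure is supported in $\{\tau=0\}$, where $\dot q+2\gamma q<0$, and we again contradict (3.3).

Using Lemma 3.4 with $N$, and the symbol $e^\varphi q$, gives in the same way
$$\|w\|_s\lesssim\|(P_{b,\gamma}-iN_b)w\|_{s-1}+\|w\|_{s-1}\quad\text{on }\mathbb R\times X_2, \tag{3.7}$$
because $\kappa+\dot\varphi+2\gamma-2\nu\le3\alpha_0-\nu_0<0$.

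Now suppose (3.5) fails. With $P_n=P_{b_n,\gamma_n}$, we then also have $\|P_nv_n\|_s\to0$. Let $Y_n=Y_n^*\in\Psi^1$ be scalar, with symbol $y_{b_n}$ over a neighborhood of $X_2$. There the principal symbol of $[P_n,Y_n]$ is $-i\mathsf Hy$. This equals $i\nu(\mathsf Ht)y$ plus a multiple of $G_{b_n}$. So on $\mathbb R\times X_2$,
$$(P_n-iN_{b_n})Y_nv_n=(Y_n+Q_n)P_nv_n+R_nv_n,$$
with $Q_n$ bounded in $\Psi^0$ and $R_n$ bounded in $\Psi^1$. By (3.7), $Y_nv_n$ is bounded in $H^s(\mathbb R\times X_2)$. This has two consequences.

First, $\langle AY_nv_n,v_n\rangle\to0$ for $A\in\Psi^{2s-1}$ supported over the interior of $X_2$. So $\psi\mathfrak m$ is supported in $\{y=0\}$.

Second, let $E\in\Psi^s$ be scalar, elliptic on $\Sigma_b\cap\{y=z=0\}$, and microsupported near that set. Let $F_\delta=F_\delta^*\in\Psi^0$ have symbol $\delta\arctan(z/\delta)$ on the microsupport of $E$. Since $Y_nEv_n$ is bounded in $L^2$,
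$$\mathfrak m\Big(\frac{\delta^2|\sigma(E)|^2}{\delta^2+z^2}\Big)=\lim\langle i[Y_n,F_\delta]Ev_n,Ev_n\rangle\le2\limsup\|Y_nEv_n\|_0\|F_\delta Ev_n\|_0\le C\delta .$$
Thus $\{|z|<\delta\}$ has $\psi\mathfrak m$-mass $O(\delta)$, and $|z|^{-1/2}$ is integrable.

Apply (3.3) to $(z^2+\delta^2)^{-1/4}q$ and let $\delta\to0$. Dominated convergence gives
$$0\le(\kappa+2\gamma-\nu_0/2)\,\mathfrak m\big(\psi|\mathsf Ht|\,|z|^{-1/2}q\big)<0,$$
a contradiction. ∎

## 4. Asymptotic analysis of linear waves

### 4.1. Stationary equations

A *generalized mode* of frequency $\sigma$ is a finite sum $\sum_jt^je^{-i\sigma t}h_j(x)$ with smooth $h_j$. Let $\mathcal R_b$ be the space of real solutions of $P_bh=0$ that are finite sums of generalized modes with $\operatorname{Im}\sigma>-\alpha$.

**Proposition 4.1.** *For every sufficiently small $\alpha>0$, the following hold for $b$ near $b_0$.*

1. *We have $\dim\mathcal R_b=\dim\mathcal R_{b_0}<\infty$. All frequencies in $\mathcal R_{b_0}$ satisfy $\operatorname{Im}\sigma\ge0$.*
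2. *If $u$ is real and smooth on $\Omega$ and $P_bu\in H^{\infty,\alpha}$, then $u=h+\tilde u$ with unique $h\in\mathcal R_b$ and $\tilde u\in H^{\infty,\alpha}$. For $b=b_0$,*
$$|h|+\|\tilde u\|_{3,\alpha}\lesssim\|P_{b_0}u\|_{3,\alpha}+\|u[0]\|_4 .$$

*Proof.* Let $\hat P_b(\sigma)=e^{i\sigma t}P_be^{-i\sigma t}$, acting on $X$, and put $|v|_{s,\sigma}=\sum_{j\le s}\langle\sigma\rangle^{s-j}\|v\|_{H^j}$. Take $\kappa=\alpha_0$ in Proposition 3.5. Insert $\delta^{1/2}f(\delta t)e^{-it\operatorname{Re}\sigma}v(x)$, with $f\in C_c^\infty$ and $\gamma=-\operatorname{Im}\sigma$, into (3.4) and (3.5), and let $\delta\to0$. For smooth $v$, $s\ge3$ and $\operatorname{Im}\sigma\ge-\alpha_0$, we obtain, uniformly in $b$,
$$\|v\|_{H^s}\lesssim\|\hat P_b(\sigma)v\|_{H^{s-1}}+\|v\|_{H^{s-1}}\quad(\sigma\text{ bounded}), \tag{4.1}$$
$$|v|_{s,\sigma}\lesssim|\hat P_b(\sigma)v|_{s,\sigma}\quad(\operatorname{Im}\sigma\text{ bounded},\ |\operatorname{Re}\sigma|\text{ large}). \tag{4.2}$$

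Let $\mathcal X_b^s\subset H^s(X)$ be the closure of $C^\infty(X)$ in the norm $\|v\|_{H^s}+\|\hat P_b(0)v\|_{H^{s-1}}$. By (4.1), the holomorphic family $\hat P_b(\sigma):\mathcal X_b^s\to H^{s-1}$ has finite-dimensional kernel and closed range.

Energy estimates show that waves grow at most exponentially in each Sobolev norm. So the family is injective for $\operatorname{Im}\sigma$ large, uniformly in $b$. Taking Fourier–Laplace transforms of forward solutions shows that its range is dense for $\operatorname{Im}\sigma$ large, depending on $s$.

Hence the family is Fredholm of index zero, with meromorphic inverse. The inverses for different $s$ agree, so the singular Laurent coefficients have smooth, finite-dimensional range. By (4.2), there are finitely many poles in $\operatorname{Im}\sigma>-\alpha_0$, lying in a bounded set independent of $b$. Choose $\alpha<\alpha_0$ so that for $b_0$ there is no pole with $-\alpha\le\operatorname{Im}\sigma<0$.

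Fix $\sigma_0$ with $\operatorname{Im}\sigma_0\ge-\alpha$. Choose a finite rank smoothing operator $\Pi$ making $\hat P_{b_0}(\sigma_0)+\Pi:\mathcal X^3_{b_0}\to H^2$ invertible, with $\Pi=0$ if $\sigma_0$ is not a pole. As $(b,\sigma)\to(b_0,\sigma_0)$,
$$\|v\|_{H^3}\lesssim\|(\hat P_b(\sigma)+\Pi)v\|_{H^2}+o(1)\|v\|_{H^4}.$$
Combining this with (4.1) for $s=4$ gives a uniformly bounded inverse $R_b(\sigma):H^3\to H^4$ of $\hat P_b(\sigma)+\Pi$. The resolvent identity shows that $R_b\to R_{b_0}$ as operators on $H^3$, uniformly near $\sigma_0$. Also
$$\hat P_b=(1-\Pi R_b)(\hat P_b+\Pi).$$

The generalized modes solving $P_bh=0$ are the residues of $e^{-i\sigma t}v(\sigma)$, where $v$ is meromorphic and $\hat P_bv$ is holomorphic. By the Smith normal form, the dimension of this space at a given frequency is the order of vanishing of $\det\big((1-\Pi R_b)|_{\operatorname{ran}\Pi}\big)$. Rouché's theorem and compactness now prove (1). They also exclude poles on $\operatorname{Im}\sigma=-\alpha$ for $b$ near $b_0$.

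For (2), $\chi u$ is the forward solution with source $f=\chi P_bu+[P_b,\chi]u\in H^{\infty,\alpha}$. Thus, for large $C$,
$$\chi u=\frac1{2\pi}\int_{\operatorname{Im}\sigma=C}e^{-i\sigma t}\hat P_b(\sigma)^{-1}\hat f(\sigma)\,d\sigma .$$
Use (4.2) to move the contour to $\operatorname{Im}\sigma=-\alpha$. The residues give $h$. Plancherel's theorem and (1.2) give the bounds on $\tilde u$. ∎

From now on we fix $\alpha$ that works for both $L_b$ and $L_b^{\rm CP}$, and we set $\kappa=\alpha/2$.

### 4.2. Exponentially decaying perturbations

Define
$$|\!|\!|u|\!|\!|_s=\|u\|_{s,\alpha}+\|u\|_{s+3,-\kappa},\qquad \langle f\rangle_s=\|f\|_{s,\alpha}+\|f\|_{s+2,-\kappa}.$$
Interpolation on unit slabs gives, for every $\delta>0$,
$$\|u\|_{s+1,\kappa}\lesssim|\!|\!|u|\!|\!|_s,\qquad \|u\|_{s+2,0}\le\delta\|u\|_{s,\alpha}+C_\delta\|u\|_{s+3,-\kappa}. \tag{4.3}$$

Let $\mathcal C$ be a finite-dimensional space and $\iota:\mathcal C\to\mathcal R_{b_0}$ an injective linear map. Let $J:\mathcal C\to C^\infty(\Omega)$ be linear, with $Jc=0$ for $t\le1$ and $Jc=\iota c$ for $t\ge2$. Put $Z_0=P_{b_0}J$.

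We consider the problem
$$(P_b+W)u+Zc=f,\qquad u[0]=d, \tag{4.4}$$
for unknowns $(u,c)\in H^{\infty,\alpha}\times\mathcal C$. Here $Z:\mathcal C\to H^{\infty,\alpha}$ is linear. The operator $W$ has order two, real coefficients in $H^{\infty,\alpha}$, and scalar principal part $p\partial^2$. Put
$$m_s=\|W\|_{s,0}+\|W\|_{s+2,-3\kappa}+\langle Z-Z_0\rangle_s,\qquad n_s=\langle f\rangle_s+\|d\|_{s+3}.$$

**Theorem 4.2.** *There is $\epsilon>0$ such that, if $|b-b_0|+\|W\|_{4,\alpha}+m_5\le\epsilon$, every solution of (4.4) satisfies*
$$|\!|\!|u|\!|\!|_s+|c|\le C_s(n_s+m_sn_5),\qquad s\ge5. \tag{4.5}$$
*If $\iota$ is bijective, then (4.4) has a solution for every $f\in H^{\infty,\alpha}$ and every smooth $d$.*

*Proof. The decaying norm.* Proposition 4.1(2), applied to $u+Jc$, gives
$$|c|+\|u\|_{3,\alpha}\lesssim\|P_bu+Z_0c\|_{3,\alpha}+\|d\|_4+|b-b_0|\,\|u\|_{5,\alpha}.$$
Estimate (3.5) for $e^{\alpha t}\chi u$, together with (1.2) and interpolation, gives
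$$\|u\|_{s,\alpha}\lesssim\|P_bu\|_{s,\alpha}+\|d\|_{s+1}+\|u\|_{3,\alpha}.$$
Use this with $s=5$ to absorb the term containing $|b-b_0|$. For all $s\ge5$ we then have
$$\|u\|_{s,\alpha}+|c|\lesssim\|P_bu+Z_0c\|_{s,\alpha}+\|d\|_{s+1}.$$
Put $k=\|u\|_{5,\alpha}+|c|$. The product estimate and (4.4) yield
$$\|u\|_{s,\alpha}+|c|\le C_s\big(n_s+\|W\|_{3,\alpha}\|u\|_{s+2,0}+m_sk\big). \tag{4.6}$$

*The growing norm.* Let $v=e^{-\kappa t}\chi(t-T)u$. In $t\ge T$, the $C^1$ norm of $W$ is $O(e^{-\alpha T})$. So for $T=T_s$ large, (3.6) applies at order $s+3$, with $p$ cut off to $t\ge T$. For $|I|\le s+2$, the commutator and product estimates give
$$\|\partial^I(e^{-\kappa t}We^{\kappa t}v)-p\partial^2\partial^Iv\|_0\le C_se^{-\alpha T}\|v\|_{s+3}+C_{s,T}\|W\|_{s+2,-3\kappa}\|u\|_{5,\alpha}.$$
The first term is absorbed if $T_s$ is large. The commutator with $\chi(t-T)$ and the part of $u$ in $\Omega_{T+2}$ are controlled by (1.2). The lower order term in (3.6) is removed by interpolation. We obtain
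$$\|u\|_{s+3,-\kappa}\le C_s\big(n_s+(1+m_s)k\big). \tag{4.7}$$

For $s=5$, (4.3), (4.6) and (4.7) give $k\le C(n_5+\epsilon k)$, so $k\lesssim n_5$. For general $s$, the same three estimates give (4.5), on taking $\delta$ small in (4.3).

*Existence.* Replace $W$ by $W_T=(1-\chi(t-T))W$. Estimate (4.5) holds uniformly in $T$, after decreasing $\epsilon$. For each $c$, solve the Cauchy problem $(P_b+W_T)u=f-Zc$, $u[0]=d$. By Proposition 4.1(2), $u$ has a non-decaying part $h(c)\in\mathcal R_b$, which is affine in $c$.

The linear part of $h$ is injective by (4.5). Since $\dim\mathcal C=\dim\mathcal R_b$, some $c$ has $h(c)=0$. The resulting solutions are bounded in every norm as $T\to\infty$, and a weak limit solves (4.4). ∎

## 5. Mode stability for the Einstein equation

Write $g'(\dot b)$ for the derivative of $g_b$ at $b_0$ in the direction $\dot b$. In this section, dots denote variations and $M=M_0$.

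**Theorem 5.1.** *Let $h$ be a finite sum of generalized modes with $\operatorname{Im}\sigma\ge0$, containing finitely many spherical harmonics. If $\mathsf E'h=0$, then $h=g'(\dot b)+\mathsf K\omega$ for some $\dot b$ and some smooth one-form $\omega$ on $\Omega$.*

Write $g_0=\hat g+r^2\mathring g$, where $\mathring g$ is the unit round metric. Lower case indices, $\nabla$ and $\Box$ now refer to $\hat g$, and $r_a=\nabla_ar$. Then
$$|dr|^2=\mu,\qquad \nabla_a\nabla_br=\tfrac12\mu'\hat g_{ab},\qquad r\mu'-2\mu=6M/r-2 .$$
For any warped product of this form, with $\hat K$ the Gauss curvature of $\hat g$,
$$\operatorname{Ric}_{ab}=\hat K\hat g_{ab}-2r^{-1}\nabla_a\nabla_br,\qquad \operatorname{Ric}_{AB}=(1-r\Box r-|dr|^2)\mathring g_{AB}. \tag{5.1}$$

**Lemma 5.2.** *Let $p,q$ be smooth positive functions of $r$. Let $\psi(t,r)$ be a finite sum of generalized modes with $\operatorname{Im}\sigma\ge0$. If $\nabla^a(p\nabla_a\psi)=q\psi$, then $\psi=0$.*

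*Proof.* Taking the top power of $t$ at each frequency, we may assume $\psi=e^{-i\sigma t}\psi_0(r)$. The $\partial_t$-energy on $[r_-,r_+]$ dominates $\int|\psi|^2dr$ and is proportional to $e^{2t\operatorname{Im}\sigma}$. Its derivative is $-\sum_\pm p|\partial_t\psi|^2(r_\pm)$. If $\sigma\ne0$, it follows that $\psi_0(r_\pm)=0$. If $\sigma=0$, we reach the same conclusion by integrating $(p\mu\psi_0')'=q\psi_0$ against $\bar\psi_0$ over $[r_-,r_+]$.

The points $r_\pm$ are regular singular, with exponents $0$ and $i\sigma/\nu_\pm$. Neither is a positive integer. So $\psi_0$ vanishes to infinite order at $r_\pm$, hence identically on both sides. ∎

*Proof of Theorem 5.1.* By $O(3)$ symmetry, it suffices to treat one spherical harmonic $Y$ of degree $l$, and one parity. Put $k=l(l+1)$ and $\lambda=k-2$. We work modulo Lie derivatives of $g_0$.

For $l\ge1$ we pass to Regge–Wheeler gauge. This removes the tracefree spherical part and, in even parity, the mixed part. It involves only differentiation and multiplication by functions of $r$, so it preserves generalized modes. The components of the linearized Ricci tensor used below are the standard ones; see [KIS00, COS13].

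### 5.1. Odd perturbations

Here $h=2r^2A\otimes_s\star dY$, where $A=A_adx^a$. The mixed component of the equation is
$$\nabla^b\big(r^4(dA)_{ba}\big)=\lambda r^2A_a .$$
Write $r^4dA=\psi\varepsilon$, with $\varepsilon$ the area form of $\hat g$. Then
$$\varepsilon_{ba}\nabla^b\psi=\lambda r^2A_a,\qquad \nabla^a(r^{-2}\nabla_a\psi)=\lambda r^{-4}\psi .$$
For $l\ge2$, Lemma 5.2 gives $\psi=0$, so $A=0$.

For $l=1$, $\psi$ is constant. The perturbations $g'(0,\dot{\mathbf a})$ are of this type, with $A=(\mu-1)r^{-2}dt$ modulo $f(r)\,dr$, so they have $\psi=\pm6M\neq0$. After subtracting one of them, $dA=0$. Then $A=df$, and $h$ is the Lie derivative along $f$ times a rotation field.

### 5.2. Even perturbations with $l\ge1$

Here $h=(H+r^2K\mathring g)Y$, where $H=H_{ab}dx^adx^b$. The linearized Ricci tensor is $Y$ times the variation of (5.1) under $(\dot{\hat g},\dot r)=(H,rK/2)$, plus terms containing derivatives of $Y$. In the $ab$, $aA$ and $AB$ components, these terms are
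$$\frac{k}{2r^2}H_{ab}Y,\qquad \tfrac12\big(\nabla^bH_{ab}-r\nabla_a(r^{-1}\operatorname{tr}H)-\nabla_aK\big)\mathring\nabla_AY,\qquad \tfrac k2KY\mathring g_{AB}-\tfrac12(\operatorname{tr}H)\mathring\nabla_A\mathring\nabla_BY .$$

For $l\ge2$, the tracefree $AB$ equation gives $\operatorname{tr}H=0$. For $l=1$, the Lie derivative along $f\mathring\nabla Y-r^2Y\nabla f$ has the same form as $h$, with
$$H_{ab}=-2\nabla_{(a}(r^2\nabla_{b)}f),\qquad K=-2f-2r\,dr\cdot df. \tag{5.2}$$
We arrange $\operatorname{tr}H=0$ by solving a wave equation for $f$. The mode structure will not be needed for $l=1$.

The mixed equation is now $\nabla^bH_{ab}=\nabla_aK$. In two dimensions this is equivalent to
$$\nabla_aH_{bc}-\nabla_cH_{ab}=\hat g_{ab}\nabla_cK-\hat g_{bc}\nabla_aK .$$
Put $Q_a=H_{ab}r^b-r\nabla_aK$. Inserting the last identity into the variation of the Christoffel symbols gives
$$2(\nabla_a\nabla_br)^{\cdot}=-\nabla_bQ_a+2r_{(a}\nabla_{b)}K+\tfrac12\mu'H_{ab}+\big(\tfrac12\mu'K-dr\cdot dK\big)\hat g_{ab}.$$
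In particular, $\nabla Q$ is symmetric. Also $(|dr|^2)^{\cdot}=\mu K-Q\cdot dr$. The tracefree $ab$ equation and the $AB$ equation become
$$\nabla_aQ_b-2r_{(a}\nabla_{b)}K+\frac{k+r\mu'}{2r}H_{ab}=\big(\tfrac12\nabla\cdot Q-dr\cdot dK\big)\hat g_{ab}, \tag{5.3}$$
$$r\nabla\cdot Q+2Q\cdot dr+\lambda K=0. \tag{5.4}$$

Contract (5.3) with $2rr^b$ and use (5.4). With $w=\lambda r+6M>0$, the result is
$$Q=d\psi,\qquad\text{where }k\psi:=-2rQ\cdot dr-wK .$$
Solving the last relation for $K$ and substituting in (5.4) gives
$$\nabla^a\big(r^2w^{-2}\nabla_a\psi\big)=k\lambda rw^{-3}\psi. \tag{5.5}$$

For $l\ge2$, Lemma 5.2 gives $\psi=0$. For $l=1$, (5.5) says $\nabla^a(r^2\nabla_a\psi)=0$. The perturbation (5.2) has $Q=6M\,df$ and $\psi=6Mf$. Subtracting it with $f=\psi/6M$ preserves $\operatorname{tr}H=0$ and makes $\psi=0$.

In either case $Q=0$ and $K=0$. By (5.3), $(k+r\mu')H=0$. The factor has finitely many zeros in $r$, so $H=0$.

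### 5.3. Spherically symmetric perturbations

Subtracting a Lie derivative along a multiple of $\partial_r$, we may assume $\dot r=0$, so $h=H$. By (5.1), spherically symmetric solutions satisfy
$$d|dr|^2=(\Box r)\,dr,\qquad r\Box r+|dr|^2=1-\Lambda r^2 .$$
Put $R=\nabla r$ and $n=(|dr|^2)^{\cdot}=-H(R,R)$. Linearization gives $dn=(\Box r)^{\cdot}dr$ and $r(\Box r)^{\cdot}=-n$, so $rn$ is constant. The perturbation $g'(\dot M,0)$ has $rn=-2\dot M$. After subtracting one of these, $n=0$ and $(\Box r)^{\cdot}=0$.

Let $T=\partial_t$. The nowhere vanishing form $T^\flat$ has kernel spanned by $R$. Since $H(R,R)=0$, we have $H=2\varpi\otimes_sT^\flat$ for a smooth one-form $\varpi$. Then
$$0=(\Box r)^{\cdot}=-\nabla^a(H_{ab}r^b)+\tfrac12R(\operatorname{tr}H)=d\varpi(R,T).$$
The fields $R$ and $T$ are independent off the horizons, so $d\varpi=0$. Thus $\varpi=df$ and $h=\mathcal L_{fT}g_0$. ∎

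## 6. Non-linear stability of the Kerr–de Sitter family

### 6.1. The modified equation

Let $\mathcal R$ be the space $\mathcal R_{b_0}$ for the operator $L$. It is finite-dimensional and rotation invariant, so its elements contain finitely many harmonics. Choose a splitting
$$\mathcal R=\mathcal R_0\oplus\mathcal R_1,\qquad \mathcal R_0=\mathcal R\cap\ker\mathsf B,$$
and write $c=c_0+c_1$ accordingly.

By (2.1), $\mathsf E'c_0=0$. Theorem 5.1 gives $c_0=g'(\dot b)+\mathsf K\omega_0$, and we choose $\dot b$ and $\omega_0$ linearly in $c_0$. Define
$$J_0c_0=\chi g'(\dot b)+\mathsf K(\chi\omega_0),\qquad \theta=-\mathsf BJ_0c_0,\qquad b=b_0+\dot b,\qquad Jc=J_0c_0+\chi c_1 .$$
Then $Jc=c$ for $t\ge2$, and $\theta$ is supported in $1\le t\le2$. Let $\Theta$ be the space of these $\theta$.

For $U=(u,c)\in H^{\infty,\alpha}\times\mathcal R$, put
$$g=g_{b_0,b}+u,\qquad \omega=\Upsilon(g)-\Upsilon(g_{b_0,b})-\theta,\qquad \mathcal F(U)=\mathsf E(g)-\mathsf K_g\omega+L(\chi c_1).$$
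The last term is the artificial source.

The tensor $\mathcal F(0,c)$ is supported in $1\le t\le2$. Its derivative in $c$ at $0$ is
$$\mathsf E'(\chi g'(\dot b))+\mathsf K\theta+L(\chi c_1)=LJc .$$
Taylor's formula and §2.2 therefore give
$$\mathcal F(U)=(L_b+W(U))u+Z(c)c,\qquad Z(0)=LJ. \tag{6.1}$$
Here $W(U)$ has scalar principal part, and its coefficients are smooth functions of $(t,x,c,u,\partial u)$. They vanish when $(c,u,\partial u)=0$. For $t\ge2$, they are independent of $t$ and vanish whenever $(u,\partial u)=0$.

Write $|U|_s=|\!|\!|u|\!|\!|_s+|c|$. If $|U|_7$ is small, the composition estimate gives $\|W(U)\|_{s,\gamma}\lesssim\|u\|_{s+1,\gamma}+|c|$ for all $s$ and $\gamma$. By (4.3), the quantities in Theorem 4.2 then satisfy, for $s\ge7$ and $T\ge1$,
$$\|W\|_{4,\alpha}+m_7\lesssim|U|_7,\qquad m_s\le C_s\big(|c|+e^{-\kappa T}|\!|\!|u|\!|\!|_s+\|u\|_{H^{s+3}(\Omega_T)}\big). \tag{6.2}$$

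### 6.2. Picard iteration

**Proposition 6.1.** *For smooth $d$ with $\|d\|_{10}$ small, the problem $\mathcal F(U)=0$, $u[0]=d$ has a unique solution with $|U|_7$ small. It satisfies $|U|_s\le C_s\|d\|_{s+3}$ for $s\ge7$, and $d\mapsto U$ is a smooth tame map.*

*Proof.* Start with $U_0=0$. Given $U_n=(u_n,c_n)$, with associated parameter $b_n$, use Theorem 4.2 with $\mathcal C=\mathcal R$ and $\iota=\mathrm{id}$ to solve
$$(L_{b_n}+W(U_n))u_{n+1}+Z(c_n)c_{n+1}=0,\qquad u_{n+1}[0]=d .$$
By (4.5), (6.2) and induction, $|U_n|_7\le C\|d\|_{10}$ for all $n$.

The difference $U_{n+1}-U_n$ solves the same linear problem, with zero Cauchy data and source
$$f=-\big(L_{b_n}-L_{b_{n-1}}+W(U_n)-W(U_{n-1})\big)u_n-\big(Z(c_n)-Z(c_{n-1})\big)c_n .$$
The product and composition estimates and (4.3) give $\langle f\rangle_5\lesssim|U_n|_7|U_n-U_{n-1}|_5$. So the iteration contracts in $|\cdot|_5$.

We next bound the higher norms. The $u_n$ are uniformly bounded in $C^2$. As in the usual proof of local existence, the energies $E_n(t)=\|u_n(t)\|_{H^{s+3}}+\|\partial_tu_n(t)\|_{H^{s+2}}$ therefore satisfy, on $[0,T]$,
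$$E_{n+1}(t)\le C\|d\|_{s+3}+C\int_0^t(E_n+E_{n+1})\,dt'.$$
Gronwall's inequality bounds them uniformly in $n$. Recovering time derivatives from the equation gives $\|u_n\|_{H^{s+3}(\Omega_T)}\le C_{s,T}\|d\|_{s+3}$. Now take $T$ large in (6.2), depending on $s$. Then (4.5) yields
$$|U_{n+1}|_s\le\tfrac12|U_n|_s+C_s\|d\|_{s+3}.$$
By interpolation, $U_n$ converges in every norm, and the limit is a solution with the stated bounds.

Applied to two small solutions, the difference estimate gives $|U-\tilde U|_5\lesssim\|d-\tilde d\|_8$. This proves uniqueness. By interpolation, $d\mapsto U$ is Hölder continuous with exponent $2/3$ in every norm, on bounded sets of smooth data.

The derivative $\mathcal F'(U)$ has the form (4.4), with coefficients depending on up to two derivatives of $u$. For it, $\|W\|_{4,\alpha}+m_5\lesssim|U|_7$ still holds. So Theorem 4.2 inverts $\mathcal F'(U)$ with tame estimates.

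For the solution $\tilde U$ with data $d+\delta d'$, Taylor's formula gives $\mathcal F'(U)(\tilde U-U)=O(|\delta|^{4/3})$ in every norm. Hence the derivative in the direction $d'$ exists and solves the linearized problem with data $d'$. It is continuous by (4.5) applied to differences. Each higher derivative solves the same linear problem, with a source that is a smooth tame function of the lower derivatives. Smoothness and tameness follow by induction. ∎

### 6.3. Proof of Theorem 1.2

Given $(\mathsf h,\mathsf k)$, choose Cauchy data for $g$ in the usual way [Ta11, Chapter 18]. Keep the components $g_{0\mu}$ of $g_0$, and set $g_{ij}=\mathsf h_{ij}$. Determine $\partial_tg_{ij}$ from $\mathsf k$, and $\partial_tg_{0\mu}$ from $\Upsilon(g)=0$. The resulting data $d$ for $u$ are smooth pointwise functions of $(\mathsf h,\partial\mathsf h,\mathsf k)$ that vanish for $(\mathsf h_0,\mathsf k_0)$.

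Let $U$ be the solution given by Proposition 6.1. It remains to show that $c_1=0$ and $\omega=0$.

For $t\le1$, the equation $\mathcal F(U)=0$ is the ordinary gauged Einstein equation. There the constraints and $\omega|_{t=0}=0$ imply $\omega[0]=0$, by the standard argument in the same reference. Moreover, $\omega\in H^{\infty,\alpha}$, because $u\in H^{\infty,\alpha}$ and $\theta$ has compact support.

Apply $\mathsf B_g$ to $\mathcal F(U)=0$. The Bianchi identity gives
$$-\mathsf B_g\mathsf K_g\,\omega+\mathsf B_gL(\chi c_1)=0,\qquad \omega[0]=0. \tag{6.3}$$
With $g$ regarded as given, this is a homogeneous linear problem of the form (4.4) for $(\omega,c_1)$. Indeed, take
$$P_b=L_b^{\rm CP},\qquad \mathcal C=\mathcal R_1,\qquad Jc_1=\mathsf B(\chi c_1),\qquad \iota=\mathsf B,\qquad Zc_1=\mathsf B_gL(\chi c_1).$$
By (2.1), $\iota$ takes values in the non-decaying modes of $L_{b_0}^{\rm CP}$, and $Z_0c_1=\mathsf BL(\chi c_1)$. The map $\iota$ is injective by the choice of $\mathcal R_1$.

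The coefficients of $W=-\mathsf B_g\mathsf K_g-L_b^{\rm CP}$ involve at most two derivatives of $u$, and $Z-Z_0$ involves at most one. So $|b-b_0|+\|W\|_{4,\alpha}+m_5\lesssim|U|_7$, which is small. Estimate (4.5), applied to (6.3), gives $\omega=0$ and $c_1=0$.

The equation $\mathcal F(U)=0$ now reads $\mathsf E(g)=0$, and $\omega=0$ is the asserted gauge condition. The estimates and the smooth tame dependence follow from Proposition 6.1. Finally, $g-g_b=u$ for $t\ge2$, so this difference and all its derivatives are $O(e^{-\alpha t})$. This proves Theorem 1.2, and with it Theorem 1.1. ∎
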